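\documentclass[11pt, reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\newcommand{\Se}{\mathcal S_e}
\newcommand{\Ha}{\mathcal H}
\newcommand{\ol}{\overline}

\begin{document}
\title{Poisson summation on Bessel--Kingman hypergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the real dimensions $d>0$ in which the Hankel transform has a Poisson summation formula whose nodes are more widely spaced than the square roots of the integers. Suppose that, on both sides of the formula, the gaps between the squared nodes grow faster than logarithmically. Then a formula exists only for $d=1$ and $d=3$. If derivatives up to orders $m$ and $m'$ are admitted on the two sides, one exists if and only if $d$ is an odd integer with $d\le 2(m+m')+3$. The gap condition is optimal up to the logarithm. For uniformly separated nodes we obtain $d\in\{1,3\}$ even when the dual nodes are allowed to be dense. This answers a question of Rauhut and R\"osler. We deduce a free interpolation theorem for radial Schwartz functions, and show that a solution of Hecke's functional equation with such gaps has weight $1/2$ or $3/2$.
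\end{abstract}

\section{Introduction}

Poisson's summation formula underlies the periodization arguments of sampling theory and wavelet analysis. For radial functions on $\R^d$, the Fourier transform becomes the Hankel transform of index $\alpha=d/2-1$, and ordinary translation is replaced by the translation $T_r$ of the Bessel--Kingman hypergroup $H_\alpha$; see \cite{BH}. Both make sense for non-integral $d$. The natural counterpart of Poisson's formula is an identity
\begin{equation}\label{poisson}
\sum_{r\in\Lambda}A_r\,f(r)=\sum_{s\in M}B_s\,\widehat f(s)
\end{equation}
with countable sets $\Lambda,M\subset[0,\infty)$. Applied to a translate of $f$, it expands the periodization $\sum_r A_rT_rf$ in the characters of the hypergroup.

Rauhut and R\"osler \cite{RR} constructed radial multiresolution analyses and orthonormal radial wavelets in dimension three, where the zeros of the Bessel function are equidistant. They linked the extension to other dimensions with the open problem of finding a Poisson formula compatible with the Bessel--Kingman translation. Theta series do give identities \eqref{poisson} in every dimension. Their nodes, however, are multiples of $\sqrt n$, whereas the sampling sets of radial wavelet theory \cite{EF,RR} have gaps bounded below. The question is therefore how widely the nodes can be spaced.

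This question has an older history, because \eqref{poisson} is equivalent to Hecke's functional equation of weight $d/2$ for a pair of general Dirichlet series \cite{He,Bo}. In that form it was studied by Bochner and Chandrasekharan \cite{BC}, Chandrasekharan and Mandelbrojt \cite{CM1,CM2}, and Kahane and Mandelbrojt \cite{KM}. Their rigidity results concern nodes of finite density or with gaps bounded below. For odd integers $d$, the exceptional role of $1$ and $3$ already appears in this work. On the line, Lev and Olevskii \cite{LO} proved that formulas with uniformly separated nodes on both sides are combinations of classical ones. Kurasov and Sarnak \cite{KS} showed that separation on one side is not enough for this.

Following the interpolation formula of Radchenko and Viazovska \cite{RV}, Kulikov, Nazarov and Sodin \cite{KNS} found the critical spacing on the line. It is given by gaps of size $r^{1-p}$ and $s^{1-q}$, where $1/p+1/q=1$. Denser pairs of sets carry infinitely many independent summation formulas, and the more widely spaced, \emph{subcritical} pairs carry only finitely many. Adve \cite{Ad} proved results of this kind for point sets in $\R^d$. These theorems do not decide when the finite-dimensional space is zero.

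In the present paper we settle the existence problem for the Hankel transform throughout the subcritical range, up to a logarithmic factor. In the symmetric case our hypothesis on the nodes is
\begin{equation}\label{sym}
\frac{r_{n+1}^2-r_n^2}{\log r_n}\to\infty,\qquad \frac{s_{n+1}^2-s_n^2}{\log s_n}\to\infty .
\end{equation}
We assume no regularity of the nodes and no positivity of the weights. The main result, Theorem \ref{main}, says that a nontrivial formula \eqref{poisson} then exists only for $d=1$ and $d=3$. More generally, a formula containing derivatives of $f$ up to order $m$ and of $\widehat f$ up to order $m'$ exists, for some such nodes, precisely when
\[ d \text{ is an odd integer and } d\le 2(m+m')+3 .\]
In particular, in even dimensions there is no formula with any bounded number of derivatives. Theta series have constant gaps $r_{n+1}^2-r_n^2$, so \eqref{sym} is optimal apart from the logarithm. If $\Lambda$ is uniformly separated, as the Bessel zeros are, we exclude \eqref{poisson} for $d\neq1,3$ with an arbitrary countable set $M$.

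The proof pairs a formula with its complex conjugate, in the spirit of the Rankin--Selberg method, and tests the product against a Mehler kernel with two small parameters $a$ and $b$. (For a different use of Mehler's formula in Fourier uniqueness, see \cite{BS}.) The Hankel transform interchanges $a$ and $b$, and the gap condition makes all off-diagonal terms negligible on both sides. For \eqref{poisson}, one side then contains a term proportional to
\[ (d-1)(d-3)\;a^{1/2}\,b\,\sum_{r>0}|A_r|^2r^{-d-1},\]
which the other side cannot match. A positive sum thus forces $(d-1)(d-3)=0$.

We do not know whether the logarithm can be removed, and we do not classify the formulas which exist in odd dimensions. Our results rule out the Poisson formula sought in \cite{RR}. They make no claim about constructions of radial wavelets by other means.

Section 2 contains the definitions, the examples and the statement of the main theorem. The Gaussian means of a summation formula are analysed in Section 3, and the main theorem is proved in Section 4. Section 5 treats uniformly separated nodes with an arbitrary dual set. In Section 6 we derive a free interpolation theorem. The last section gives applications to distributions on spheres, Dirichlet series and modular forms.

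\section{Hankel transforms and Poisson formulas}

Throughout, $\alpha>-1$ and
\[ d=2\alpha+2,\qquad \nu=\alpha+\tfrac12=\tfrac{d-1}2 .\]
We use the normalizations of \cite{RR}. Thus $j_\alpha(z)=\Gamma(\alpha+1)(z/2)^{-\alpha}J_\alpha(z)$, and
\[ \widehat f(s)=\Ha_\alpha f(s)=\int_0^\infty j_\alpha(sx)f(x)\,d\omega_\alpha(x),\qquad
d\omega_\alpha(x)=\frac{x^{2\alpha+1}dx}{2^\alpha\Gamma(\alpha+1)} .\]
It is well known that $\Ha_\alpha$ is a continuous involution of the space $\Se$ of even Schwartz functions on $\R$. It maps $e^{-tx^2/2}$ to $t^{-d/2}e^{-s^2/2t}$, and these Gaussians, with $t>0$, span a dense subspace of $\Se$. Integration by parts gives
\begin{equation}\label{shift}
\Ha_\alpha\bigl(f''+\tfrac{d-1}{x}f'\bigr)=-s^2\,\Ha_\alpha f,\qquad
\Ha_\alpha(xf'+d\cdot f)=s^2\,\Ha_{\alpha+1}f .
\end{equation}
For $\mu\in\Se'$ put $\widehat\mu(f)=\mu(\widehat f\,)$ and $\ol\mu(f)=\ol{\mu(\ol f)}$. We regard $\mu$ as an even tempered distribution, and say that it is supported in $\Lambda\subset[0,\infty)$ if its support lies in $\Lambda\cup(-\Lambda)$.

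\begin{defn}
Let $\Lambda=\{r_1<r_2<\dots\}$ and $M=\{s_1<s_2<\dots\}$ be subsets of $[0,\infty)$ without finite accumulation points. The pair $(\Lambda,M)$ is called strongly subcritical if there are $p,q\in(1,\infty)$ with $1/p+1/q=1$ such that
\begin{equation}\label{gaps}
\frac{r_n^{\,p-1}(r_{n+1}-r_n)}{(\log r_n)^{p/2}}\to\infty,\qquad
\frac{s_n^{\,q-1}(s_{n+1}-s_n)}{(\log s_n)^{q/2}}\to\infty .
\end{equation}
For a finite set the corresponding condition is void.
\end{defn}

Condition \eqref{sym} implies \eqref{gaps} with $p=q=2$. Another sufficient condition is
\begin{equation}\label{power}
r_{n+1}-r_n\ge c(1+r_n)^{-\sigma},\quad s_{n+1}-s_n\ge c(1+s_n)^{-\tau},\qquad \sigma,\tau\ge0,\ \ \sigma\tau<1,
\end{equation}
with $c>0$; here one chooses $\sigma<p-1<1/\tau$.

By \eqref{gaps}, the gaps of $\Lambda$ near $r$ are at least $c(1+r)^{1-p}$. Hence $\Lambda$ has $O(R^p)$ points in $[0,R]$. Moreover, every $\mu\in\Se'$ supported in $\Lambda$ has the form
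\begin{equation}\label{structure}
\mu=\sum_{r\in\Lambda}P_r,\qquad P_r(f)=\sum_k A_{r,k}\,f^{(k)}(r),\qquad |A_{r,k}|\le C(1+r)^C,
\end{equation}
where $k$ is bounded independently of $r$ (and is even if $r=0$). Indeed, a tempered distribution has finite order. The coefficient $A_{r,k}$ is the value of $\mu$ on an even function $\phi_{r,k}$ which equals $(x-r)^k/k!$ near $r$ and is supported within a small multiple of $(1+r)^{1-p}$ of $\pm r$. This gives the polynomial bound. The series then converges in $\Se'$, and it agrees with $\mu$ on compactly supported functions.

\begin{defn}
A Poisson formula of order $(m,m')$ on $(\Lambda,M)$ is a nonzero $\mu\in\Se'$ such that $\mu$ is supported in $\Lambda$ and has order at most $m$ at each positive node, while $\widehat\mu$ is supported in $M$ and has order at most $m'$ at each positive node. The orders at the origin are not restricted.
\end{defn}

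The summation formula itself is the identity $\mu(f)=\widehat\mu(\widehat f\,)$. In particular, \eqref{poisson} has order $(0,0)$. A Poisson formula always has $P_r\ne0$ for some $r>0$. Otherwise $\widehat\mu$ would be a nonzero polynomial times $\omega_\alpha$, whose support is not discrete.

The following examples are classical.

\begin{prop}\label{examples}
\begin{enumerate}
\item[\rm(i)] For every $d>0$ there is a nontrivial identity \eqref{poisson} with $\Lambda=M=\{\sqrt{2\pi n}: n\ge0\}$ and polynomially bounded weights.
\item[\rm(ii)] If $d$ is an odd integer and $d\le2(m+m')+3$, there is a Poisson formula of order $(m,m')$ with equidistant nodes on both sides.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The function $\theta(z)=\sum_{n\in\Z}e^{\pi in^2z}$ has no zeros in the upper half-plane, so $\theta^d=\sum_{n\ge0}A_ne^{\pi inz}$. Cauchy's estimate on the line $\operatorname{Im}z=1/n$ gives $A_n=O(n^{d/2})$. The relation $\theta^d(it)=t^{-d/2}\theta^d(i/t)$ is \eqref{poisson} for Gaussians, and it extends to $\Se$ by density.

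(ii) For $d=1$ take Poisson's formula. For $d=3$, the function $s\widehat f(s)$ is the sine transform of $xf(x)$. Poisson's formula twisted by the odd character $\chi$ modulo $4$ therefore gives
\[ \sum_{n\ge1}\chi(n)\,n\,f\bigl(n\sqrt{\pi/2}\bigr)=\sum_{n\ge1}\chi(n)\,n\,\widehat f\bigl(n\sqrt{\pi/2}\bigr).\]
If $\mu$ is a formula of order $(m,m')$ in dimension $d$, then by \eqref{shift}
\[ \mu(xf'+d\cdot f)=\widehat\mu\bigl(s^2\,\Ha_{\alpha+1}f\bigr).\]
This is a formula of order $(m+1,m')$ in dimension $d+2$ with the same nodes. Interchanging $\mu$ and $\widehat\mu$ gives one of order $(m,m'+1)$. The assertion follows by induction.
\end{proof}

Our main result says that no other dimensions and orders occur.

\begin{thm}\label{main}
Let $d>0$ be real and let $m,m'\ge0$ be integers. The following statements are equivalent:
\begin{enumerate}
\item[\rm(1)] The Hankel transform of index $d/2-1$ has a Poisson formula of order $(m,m')$ on some strongly subcritical pair.
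\item[\rm(2)] $d$ is an odd integer and $d\le2(m+m')+3$.
\end{enumerate}
In particular, a formula without derivatives exists if and only if $d=1$ or $d=3$.
\end{thm}

\section{Gaussian means of a summation formula}

In this section $\mu$ is a Poisson formula of order $(m,m')$ on a pair satisfying \eqref{gaps}, and it is written as in \eqref{structure}.

\subsection{A symmetry in two parameters}

Put $i_\alpha(z)=j_\alpha(iz)$. For $a,b>0$ with $ab<1$ define
\[ w=\frac{1-ab}{2b},\qquad K_{a,b}(x,y)=e^{-(w+a)(x^2+y^2)/2}\,i_\alpha(wxy).\]
This is a Schwartz function on $\R^2$, even in each variable. We shall use it in the form
\begin{equation}\label{kernel}
K_{a,b}(x,y)=e^{-w(x-y)^2/2}\cdot e^{-a(x^2+y^2)/2}\cdot e^{-wxy}\,i_\alpha(wxy).
\end{equation}
By \cite[7.23]{Wat}, as $z\to+\infty$,
\begin{equation}\label{asym}
e^{-z}i_\alpha(z)\sim\kappa\sum_{j\ge0}c_jz^{-\nu-j},\qquad
\kappa=\frac{2^\alpha\Gamma(\alpha+1)}{\sqrt{2\pi}},\qquad
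c_j=\prod_{k=1}^j\frac{(2k-1)^2-4\alpha^2}{8k}.
\end{equation}
The expansion holds in a sector, so it may be differentiated termwise. Note that $c_1=-(d-1)(d-3)/8$. If $d$ is not an odd integer, then no $c_j$ vanishes. We put $c_j=0$ for $j<0$.

The Gaussian mean of $\mu$ is defined by
\[ Z_\mu(a,b)=\kappa^{-1}a^{1/2}w^{\nu}\,(\mu\otimes\ol\mu)(K_{a,b}).\]

\begin{lemma}\label{symmetry}
$Z_\mu(a,b)=Z_{\widehat\mu}(b,a)$.
\end{lemma}

\begin{proof}
Weber's second exponential integral \cite[13.31]{Wat} states that, for $u>0$ and $\xi,\eta\in\C$,
\[ \int_0^\infty e^{-ux^2/2}j_\alpha(\xi x)j_\alpha(\eta x)\,d\omega_\alpha(x)
=u^{-\alpha-1}e^{-(\xi^2+\eta^2)/2u}\,i_\alpha(\xi\eta/u).\]
Let $u=w+a$ and $\Delta=u^2-w^2=a/b$. The Hankel transform of $K_{a,b}$ in the first variable is then
\[ u^{-\alpha-1}e^{-\xi^2/2u}\,e^{-\Delta y^2/2u}\,j_\alpha(w\xi y/u).\]
A second application shows that the transform in both variables is
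\[ \Delta^{-\alpha-1}e^{-u(\xi^2+\eta^2)/2\Delta}\,i_\alpha(w\xi\eta/\Delta)=(b/a)^{\nu+1/2}K_{b,a}(\xi,\eta).\]
The Hankel transform commutes with complex conjugation, so
\[ (\mu\otimes\ol\mu)(K_{a,b})=(b/a)^{\nu+1/2}\,\bigl(\widehat\mu\otimes\ol{\widehat\mu}\bigr)(K_{b,a}).\]
It remains to note that $wb/a=(1-ab)/2a$.
\end{proof}

\subsection{Reduction to the diagonal}

From now on we let $a\to0$ with $b/a^{p-1}$ in a fixed compact subset of $(0,\infty)$, and we write $b\asymp a^{p-1}$. Since $(p-1)(q-1)=1$, this is the same as $a\asymp b^{q-1}$. The next two lemmas therefore apply equally to $\widehat\mu$, with $a$ and $b$ interchanged. We abbreviate $Q_r=P_r\otimes\ol{P_r}$.

\begin{lemma}\label{offdiag}
For $b\asymp a^{p-1}$ and every $N$,
\[ (\mu\otimes\ol\mu)(K_{a,b})=\sum_{r\in\Lambda}Q_r(K_{a,b})+O(a^N).\]
\end{lemma}

\begin{proof}
Each derivative of $i_\alpha$ is $O((1+z)e^z)$ on $[0,\infty)$. So the terms belonging to two nodes $x<y$ are bounded by
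\[ Ca^{-C}(1+x)^C(1+y)^Ce^{-E},\qquad E=\tfrac w2(y-x)^2+\tfrac a2(x^2+y^2).\]
We claim that $E/\log(1/a)\to\infty$ uniformly over all such pairs. We have $E\ge c(X+Y)$ with $X=a^{1-p}(y-x)^2$ and $Y=ax^2$. If $x\ge a^{-1/4}$, the claim follows from \eqref{gaps} and
\[ X+Y\ge X^{1/p}\,Y^{1/q}=\bigl(x^{p-1}(y-x)\bigr)^{2/p}.\]
If $x<a^{-1/4}$, then $y-x\ge ca^{(p-1)/4}$, and so $X\ge ca^{-(p-1)/2}$. This proves the claim.

Consequently $e^{-E/2}=O(a^N)$ for all $N$, uniformly in $x$ and $y$. The other factor $e^{-E/2}$ is at most $e^{-a(x^2+y^2)/4}$, and with it the remaining sum over $x$ and $y$ is $O(a^{-C})$.
\end{proof}

For integers $j\ge-m$ and $0<a\le1$ define
\begin{align}
g_j(x,y)&=\sum_{l=0}^m\frac{(-1/2)^l}{l!}\,c_{j+l}\,(x-y)^{2l}(xy)^{-\nu-j-l},\label{gj}\\
\Theta_j(a)&=\sum_{r\in\Lambda,\ r>0}Q_r\bigl(e^{-a(x^2+y^2)/2}g_j(x,y)\bigr).\label{theta}
\end{align}
The function $g_j$ is homogeneous of degree $-2\nu-2j$. Hence the terms of \eqref{theta} are bounded by $C_j\,r^{C-2j}e^{-ar^2/2}$, with $C$ independent of $j$. It follows that $\Theta_j(a)=O(a^{-C'})$ with $C'$ independent of $j$. For large $j$ the series converges uniformly on $[0,1]$, so that $\Theta_j$ is continuous there.

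\begin{lemma}\label{diag}
For every sufficiently large $J$, uniformly for $0<a\le1$ and $w\ge1$,
\[ \kappa^{-1}w^\nu\sum_{r>0}Q_r(K_{a,b})=\sum_{j=-m}^{J-1}\Theta_j(a)\,w^{-j}+O(w^{-J}).\]
\end{lemma}

\begin{proof}
The functional $Q_r$ involves only derivatives of total order at most $2m$ at the point $(r,r)$. So we may replace the first factor in \eqref{kernel} by
\[ \sum_{l=0}^m\frac{(-w/2)^l}{l!}(x-y)^{2l},\]
whose derivatives at $(r,r)$ are $O(w^m)$. The derivatives of the second factor are bounded.

In the third factor we insert the first $J+m$ terms of \eqref{asym}. The remainder and its derivatives at $(r,r)$ are $O((wr^2)^{-\nu-J-m})$. For large $J$ this is summable against the coefficients of $Q_r$, and it contributes $O(w^{-J})$ to the left side.

The product of the $l$-th term of the first factor and the $k$-th term of \eqref{asym} contributes a multiple of $w^{l-k}$. If $k-l\ge J$, it contains $(xy)^{-\nu-k}$ with $k\ge J$, and its contribution is again $O(w^{-J})$. Collecting the other terms according to $j=k-l$ gives the assertion.
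\end{proof}

\subsection{Separation of the parameters}

Let $\mathcal L$ be the space of functions $F$ with the following property: for every $N$ there are constants $\gamma_k$ such that
\[ F(a)=\sum_{-m'\le k<N}\gamma_ka^k+O(a^N)\qquad\text{for } a\in\mathbb D:=\{2^{-n}:n\in\N\}.\]
Only integral powers occur here. The space $\mathcal L$ is closed under multiplication by $a$.

\begin{prop}\label{key}
\begin{enumerate}
\item[\rm(i)] For all $j\ge-m$ we have $\Theta_j(a)=O(a^{-m'-1/2})$ on $\mathbb D$.
\item[\rm(ii)] If $j\ge1$ and $\Theta_j$ is bounded on $\mathbb D$, then $\Theta_j(a)\to0$ as $a\to0$ in $\mathbb D$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $N$ and let $J$ be large. The Taylor coefficients of $K_{a,b}$ at the origin are polynomials in $a$ and $w$. Thus by Lemmas \ref{offdiag} and \ref{diag}, there is a polynomial $\Pi$ (zero if $0\notin\Lambda$) such that for $b\asymp a^{p-1}$
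\begin{equation}\label{left}
Z_\mu(a,b)=a^{1/2}\sum_{j=-m}^{J-1}\Theta_j(a)w^{-j}+a^{1/2}w^\nu\,\Pi(a,w)+O(a^N).
\end{equation}
In the same way, with $\tilde w=(1-ab)/2a$,
\begin{equation}\label{right}
Z_{\widehat\mu}(b,a)=b^{1/2}\sum_{k=-m'}^{J-1}\widetilde\Theta_k(b)\tilde w^{-k}+b^{1/2}\tilde w^\nu\,\widetilde\Pi(b,\tilde w)+O(a^N).
\end{equation}
These two expressions are equal by Lemma \ref{symmetry}.

We expand all powers of $1-ab$. The sum in \eqref{right} is then ordered by powers of $a$. All other terms, including the one containing $\widetilde\Pi$, are ordered by powers of $b$. For $J$ large enough the truncation errors are $O(a^N)$, and we obtain
\begin{equation}\label{separate}
\sum_{e\in\mathcal E}b^eF_e(a)=\sum_{k=-m'}^{J-1}a^kG_k(b)+O(a^N),
\end{equation}
with a finite set $\mathcal E\subset\R$.

Let us identify $F_n$ for integers $n<J$. The term with $\widetilde\Pi$ contributes only exponents $e\in\frac12+\Z$. The term with $\Pi$ contributes only non-integral exponents if $\nu\notin\Z$. If $\nu\in\Z$, then $\nu\geq 0$ and this term is $a^{1/2}$ times a polynomial in $a$ and $1/b$. Finally, $w^{-j}=(2b)^j(1-ab)^{-j}$ is a polynomial in $a$ and $1/b$ when $j\le0$. Hence
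\begin{align}
F_n(a)&=a^{1/2}\sum_{j=1}^n2^j\binom{n-1}{j-1}a^{n-j}\,\Theta_j(a)&&(n\ge1),\label{Fpos}\\
F_n(a)&=a^{1/2}\sum_{j=-m}^n2^j\binom{-j}{n-j}(-a)^{n-j}\,\Theta_j(a)+O(a^{1/2})&&(-m\le n\le0).\label{Fneg}
\end{align}
These functions do not depend on $N$ or $J$.

We claim that $F_n\in\mathcal L$. Let $S_a$ and $S_b$ be the operators which halve the variables $a$ and $b$, respectively. Apply
\[ \prod_{k=-m'}^{J-1}(S_a-2^{-k})\prod_{e\in\mathcal E\setminus\{n\}}(S_b-2^{-e})\]
to \eqref{separate} at the point $(a,a^{p-1})$. Only points with $b\asymp a^{p-1}$ are involved. The first product annihilates the sum on the right, and the second isolates the term $e=n$ on the left. Therefore
\[ \prod_{k=-m'}^{J-1}(S_a-2^{-k})\,F_n(a)=O(a^{N'}),\]
where $N'$ is any non-integer below $N-n(p-1)$.

On $\mathbb D$ this is a linear recurrence. If $y_t=O(\beta^t)$ and $0<\lambda\ne\beta$, the equation $x_{t+1}-\lambda x_t=y_t$ has a solution of size $O(\beta^t)$. It is given by $\sum_{l<t}\lambda^{t-1-l}y_l$ for $\lambda<\beta$, and by $-\sum_{l\ge t}\lambda^{t-1-l}y_l$ for $\lambda>\beta$. Inverting one factor after the other with $\beta=2^{-N'}$, we find that $F_n$ differs by $O(a^{N'})$ from a solution of the homogeneous recurrence. Such a solution is a linear combination of the $a^k$ with $-m'\le k<J$. Since $N$ is arbitrary, the claim follows.

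The systems \eqref{Fpos} and \eqref{Fneg} are triangular. By induction they yield (i), and \eqref{Fpos} yields $a^{1/2}\Theta_j\in\mathcal L$ for $j\ge1$. An element of $\mathcal L$ which is $O(a^{1/2})$ must be $O(a)$. This proves (ii).
\end{proof}

\section{The admissible dimensions}

We now prove Theorem \ref{main}. The implication $(2)\Rightarrow(1)$ is Proposition \ref{examples}(ii). The converse splits into two statements, in which $\mu$ is as in Section 3.

\begin{prop}
The dimension $d$ is an odd integer.
\end{prop}

\begin{proof}
Suppose not. Then $c_j\ne0$ for all $j\ge0$, and $c_{j+l}=O(j^l|c_j|)$ for fixed $l$. For large $j$ the function $\Theta_j$ is continuous on $[0,1]$. Proposition \ref{key}(ii) thus gives
\begin{equation}\label{vanish}
\Theta_j(0)=\sum_{r>0}Q_r(g_j)=0\qquad\text{for all large }j.
\end{equation}

Differentiate the $l$-th term of \eqref{gj} a total of $k+k'$ times at a point of the diagonal. Then $2l$ derivatives must fall on $(x-y)^{2l}$, and each of the others produces a factor $O(j)$. At $(1,1)$ the result is therefore $O(|c_j|\,j^{k+k'-l})$, so the term $l=0$ dominates. By homogeneity, uniformly in $r>0$,
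\[ \partial_x^k\partial_y^{k'}g_j(r,r)=c_j\,(-j)^{k+k'}\,r^{-2\nu-2j-k-k'}\bigl(1+O(1/j)\bigr).\]

Let $\rho$ be the smallest positive node with $P_\rho\ne0$, and let $k$ be the exact order of $P_\rho$. Then
\[ Q_\rho(g_j)=c_j\,|A_{\rho,k}|^2\,j^{2k}\rho^{-2\nu-2j-2k}\bigl(1+O(1/j)\bigr).\]
By \eqref{structure}, all larger nodes together contribute $O(|c_j|\,j^{2m}\rho_1^{-2j})$ for some $\rho_1>\rho$. This contradicts \eqref{vanish}.
\end{proof}

In odd dimensions the series \eqref{asym} terminates, and we use its last term.

\begin{prop}
If $d$ is an odd integer, then $d\le2(m+m')+3$.
\end{prop}

\begin{proof}
Here $\nu$ is an integer. Suppose that $\nu\ge m+m'+2$. Then $c_{\nu-1}\ne0$, and $c_j=0$ for $j\ge\nu$. We first show that
\begin{equation}\label{annihilate}
P_r(x^{2-d})=0\qquad\text{for all positive } r\in\Lambda .
\end{equation}

For $r>0$ and $0\le a\le1$ define $v_r(a)\in\C^{m+1}$ by
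\[ P_r\bigl(x^{-\nu}e^{-ax^2/2}g\bigr)=\sum_{k=0}^m v_{r,k}(a)\,g^{(k)}(r).\]
By Leibniz' rule, $e^{ar^2/2}v_r(a)$ arises from $v_r(0)$ by a unipotent triangular matrix whose entries are polynomials in $a$ and $ar$. Hence
\begin{equation}\label{compare}
|v_r(a)|\le C|v_r(0)|\ \text{ for all } r,\qquad |v_r(0)|\le C|v_r(a)|\ \text{ if } ar^2\le1 .
\end{equation}

On the diagonal, $\sum_{j=-m}^{\nu-1}g_j$ has the same derivatives up to order $2m$ as
\[ (xy)^{-\nu}\,e^{-(x-y)^2/2}\sum_{j=0}^{\nu-1}c_j(xy)^{-j}.\]
Consequently
\[ \sum_{j=-m}^{\nu-1}\Theta_j(a)=\sum_{r>0}\ \sum_{k,l=0}^m\bigl(\Gamma_{kl}+O(r^{-2})\bigr)\,v_{r,k}(a)\,\ol{v_{r,l}(a)},\]
where
\[ \Gamma_{kl}=\partial_x^k\partial_y^l\,e^{-(x-y)^2/2}\Big|_{x=y}
=\frac1{\sqrt{2\pi}}\int_\R(i\xi)^k\,\ol{(i\xi)^l}\,e^{-\xi^2/2}d\xi .\]
The matrix $(\Gamma_{kl})$ is positive definite. So the term with index $r$ is at least $c|v_r(a)|^2$, except for finitely many $r$ whose contribution is bounded. Proposition \ref{key}(i) and \eqref{compare} now give
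\begin{equation}\label{mass}
\sum_{0<r\le R}|v_r(0)|^2=O(R^{2m'+1}).
\end{equation}

Next, $g_{\nu-1}=c_{\nu-1}(xy)^{2-d}$, and so
\[ \frac{\Theta_{\nu-1}(a)}{c_{\nu-1}}=\sum_{r>0}\bigl|P_r\bigl(x^{2-d}e^{-ax^2/2}\bigr)\bigr|^2
\le C\sum_{r>0}r^{2-2\nu}|v_r(0)|^2 .\]
The last series converges by \eqref{mass}, because $2\nu-2\ge2m'+2$. Since $\nu-1\ge1$, Proposition \ref{key}(ii) shows that the sum in the middle tends to $0$ along $\mathbb D$. Its terms are non-negative, so each of them tends to $0$. This is \eqref{annihilate}.

If $m=0$, then \eqref{annihilate} says that $P_r=0$ for all $r>0$, which is impossible. Let $m\ge1$, and put $Df=xf'+(d-2)f$. At a point $r>0$, the operator $D$ maps $m$-jets onto $(m-1)$-jets, and its kernel is spanned by the jet of $x^{2-d}$. Hence $P_r=P_r'\circ D$ with $P'_r$ of order at most $m-1$. The coefficients satisfy
\[ A_{r,k}=rA'_{r,k-1}+(d-2+k)A'_{r,k},\qquad A'_{r,m}=0,\]
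so the $A'_{r,k}$ are polynomially bounded. At the origin, $D$ multiplies $f^{(k)}(0)$ by $d-2+k\ne0$, so $P_0$ factors as well.

Thus $\mu=\mu'\circ D$ with a nonzero $\mu'\in\Se'$ supported in $\Lambda$. Let $\eta$ be the Hankel transform of $\mu'$ of index $\alpha-1$. By \eqref{shift},
\[ \widehat\mu(\Ha_\alpha f)=\mu'(Df)=\eta\bigl(s^2\,\Ha_\alpha f\bigr),\]
that is, $s^2\eta=\widehat\mu$. So $\mu'$ is a Poisson formula of order $(m-1,m')$ in dimension $d-2$, on the strongly subcritical pair $(\Lambda,M\cup\{0\})$. Both $\nu$ and $m$ have decreased by one, so the inequality $\nu\ge m+m'+2$ persists. After $m$ steps we reach the case $m=0$, which was excluded.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Uniformly separated nodes}

In radial wavelet theory only $\Lambda$ is prescribed, for instance as the set of zeros of $j_\alpha$. One might therefore hope for a formula with a very dense set $M$, as in the theory of quasicrystals. This is also impossible.

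\begin{thm}\label{separated}
Let $d\ne1,3$. Suppose that the gaps of $\Lambda\subset[0,\infty)$ are at least $h>0$ and that the $A_r$ are polynomially bounded. Let $M\subset[0,\infty)$ be any countable set, and assume $\sum_{s\in M}|B_s|(1+s)^{-N}<\infty$ for some $N$. If \eqref{poisson} holds for all $f\in\Se$, then all $A_r$ and $B_s$ vanish.
\end{thm}

\begin{proof}
Put $\gamma=\alpha^2-\frac14\ne0$ and $L=-\partial_x^2+\gamma x^{-2}$. Then $x^\nu j_\alpha(sx)$ is an eigenfunction of $L$ with eigenvalue $s^2$. Fix a positive even integer $k$ with $2k\ge\nu+2$, and let
\[ \eta=\sum_{r>0}A_rr^{-\nu}\delta_r,\qquad \psi(z)=\sqrt{\pi z/2}\,J_\alpha(z).\]
For $\varphi\in C_c^\infty(0,\infty)$ we apply \eqref{poisson} to the even extension of $x^{-\nu}L^k\varphi$. This gives
\begin{equation}\label{liouville}
\eta(L^k\varphi)=\sum_{s>0}\beta_s\int\varphi(x)\psi(sx)\,dx,\qquad \beta_s=\sqrt{2/\pi}\;B_s\,s^{2k-\nu}.
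\end{equation}

Now fix $\varphi\in C_c^\infty(\R)$, put $\varphi_X=\varphi(\cdot-X)$, and let $X\to+\infty$. With $\vartheta=\pi\nu/2$, Hankel's expansion \cite[7.21]{Wat} gives, for every $n$,
\[ \int\varphi_X(x)\psi(sx)\,dx=\int\varphi_X(x)\Bigl(\cos(sx-\vartheta)-\frac{\gamma\sin(sx-\vartheta)}{2sX}\Bigr)dx
+O\Bigl(\frac{(1+s)^{-n}}{s^2X^2}\Bigr).\]
For $s\le1$ this holds because the remainder after two terms is $O(z^{-2})$ on all of $(0,\infty)$. For $s\ge1$ one uses more terms of the expansion and integrates by parts in each of them. Hence
\begin{equation}\label{UV}
\eta(L^k\varphi_X)=U(\varphi_X)+X^{-1}V(\varphi_X)+O(X^{-2}),
\end{equation}
with the distributions
\[ U=\sum_{s>0}\beta_s\cos(sx-\vartheta),\qquad V=-\frac\gamma2\sum_{s>0}\frac{\beta_s}{s}\sin(sx-\vartheta).\]
They satisfy $V'=-\frac\gamma2U$. Both $U(\varphi_X)$ and $V(\varphi_X)$ are absolutely convergent trigonometric series in $X$.

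Choose $\varphi$ supported in $(-h,h)$ and equal to $x^{2k}$ near $0$, and take $X=r\in\Lambda$. The left side of \eqref{UV} is then $(2k)!\,\eta(\{r\})$, so the masses of $\eta$ are bounded. We may therefore replace $L^k$ by $\partial_x^{2k}$ in \eqref{UV}, at the cost of an error $O(X^{-2})$. In the sense of distributions on $\R$, this says
\begin{equation}\label{translates}
\eta^{(2k)}(\cdot+X)=U(\cdot+X)+X^{-1}V(\cdot+X)+O(X^{-2}).
\end{equation}

By Dirichlet's approximation theorem there are $X_n\to\infty$ such that $e^{isX_n}\to1$ for each $s\in M$. Then $U(\cdot+X_n)\to U$ and $V(\cdot+X_n)\to V$. Along a subsequence, $\eta(\cdot+X_n)$ converges to a measure $\eta_0$ whose support has gaps at least $h$. By \eqref{translates}, $\eta_0^{(2k)}=U$. Using \eqref{translates} once more, we see that the measures
\[ \zeta_n=X_n\,(\eta-\eta_0)(\cdot+X_n)\]
satisfy $\zeta_n^{(2k)}\to V$.

Let $H$ be a primitive of $-\frac\gamma2\eta_0$. It is a step function, and $\zeta_n^{(2k+1)}\to V'=H^{(2k+1)}$. Hence there are polynomials $\pi_n$ of degree at most $2k$ with $\zeta_n+\pi_n\to H$.

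The support of $\zeta_n$ lies in a union of two sets with gaps at least $h$. After passing to a subsequence, these unions converge locally to a locally finite set $Z$. Then $\pi_n\to H$ on $\R\setminus Z$. But polynomials of bounded degree which converge on one interval converge everywhere. So the step function $H$ agrees almost everywhere with a single polynomial, and it is therefore constant.

It follows that $\eta_0=0$ and $U=0$. By uniqueness of the coefficients of an absolutely convergent trigonometric series, $B_s=0$ for all $s>0$. Formula \eqref{poisson} now equates a discrete measure with a multiple of $\omega_\alpha$, so both vanish.
\end{proof}

\section{Free interpolation}

A summation formula is a linear relation between the samples of $f$ and of $\widehat f$. At the critical nodes $\sqrt n$, such relations come from modular forms \cite{RV,St}. Under condition \eqref{power}, Theorem \ref{main} implies that the samples are completely independent, except in the dimensions listed there.

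\begin{thm}\label{interpolation}
Let $\Lambda$ and $M$ satisfy \eqref{power}. Assume that $d$ is not an odd integer, or that $d>2(m+m')+3$. Then for arbitrary data $u_{r,k}$ and $v_{s,l}$, rapidly decreasing in $r$ and $s$, there is $f\in\Se$ with
\[ f^{(k)}(r)=u_{r,k}\quad(r\in\Lambda,\ 0\le k\le m),\qquad
\widehat f^{\,(l)}(s)=v_{s,l}\quad(s\in M,\ 0\le l\le m').\]
At the origin only even derivatives are prescribed.
\end{thm}

The estimate in the proof is a dual form of the iteration used by Adve \cite{Ad} for point sets.

\begin{proof}
We use the following criterion \cite[26.1]{MV}. A continuous linear map between Fr\'echet spaces is surjective if and only if, under its transpose, the preimage of every bounded set is bounded. In our case the transpose sends polynomially bounded families $A,B$ to the functional
\[ e(f)=\sum_{r,k} A_{r,k}f^{(k)}(r)+\sum_{s,l} B_{s,l}\widehat f^{\,(l)}(s).\]
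Put $\|A\|_N=\sup|A_{r,k}|(1+r)^{-N}$, and define $\|B\|_N$ likewise. Fix a continuous seminorm $\|\cdot\|$ on $\Se$ with $\|\widehat f\,\|=\|f\|$. We must find $N$ and $C$ such that the bound $|e(f)|\le\varepsilon\|f\|$ for all $f$ implies $\|A\|_N+\|B\|_N\le C\varepsilon$.

Take the functions $\phi_{r,k}$ of Section 2, now with supports of width comparable to $(1+r)^{-\sigma}$. Their $n$-th derivatives are $O((1+r)^{\sigma n})$. The first identity in \eqref{shift} and the bound $|j_\alpha(z)|\le C(1+z)$ give
\[ \bigl|\widehat\phi_{r,k}^{\,(l)}(s)\bigr|\le C_n(1+r)^{\sigma n+C_0}(1+s)^{-n}\qquad(l\le m'),\]
with $C_0$ independent of $n$. (For $l\geq1$, use in addition that $(\Ha_\alpha f)'=-s\,\Ha_{\alpha+1}f$.) We evaluate $e$ at $\phi_{r,k}$, and argue symmetrically for $B$. For all $N\ge0$ this yields
\begin{equation}\label{apriori}
\|A\|_{\sigma N+C_1}\le C_N(\varepsilon+\|B\|_N),\qquad \|B\|_{\tau N+C_1}\le C_N(\varepsilon+\|A\|_N),
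\end{equation}
with $C_1$ independent of $N$. Since $\sigma\tau<1$, there is an integer $N_0$ such that
\[ \|A\|_{N-1}\le C_N'(\varepsilon+\|A\|_N)\qquad\text{for all }N\ge N_0 .\]
In particular $\|A\|_{N_0}<\infty$. In view of \eqref{apriori}, it remains to show that $\|A\|_{N_0}\le C\varepsilon$.

If this fails, there is a sequence of pairs $(A,B)$ with $\|A\|_{N_0}=1$ and $\varepsilon\to0$. The families $A$ are bounded in $\|\cdot\|_{N_0-1}$, so a subsequence converges in $\|\cdot\|_{N_0}$ to a nonzero limit. By \eqref{apriori} the families $B$ obey a common polynomial bound, and we may assume that they converge pointwise. In the limit $e=0$. This is a Poisson formula of order $(m,m')$, contrary to Theorem \ref{main}.
\end{proof}

\section{Spheres, Dirichlet series and modular forms}

Our first application is an uncertainty principle in $\R^d$ in which no radial symmetry is assumed. Let $\mathcal F$ be the unitary Fourier transform with kernel $(2\pi)^{-d/2}e^{-i\langle x,\xi\rangle}$.

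\begin{corollary}
Let $d\ge2$ be an integer and let $(\Lambda,M)$ be strongly subcritical. Suppose that a nonzero tempered distribution $T$ on $\R^d$ is supported in $\{x:|x|\in\Lambda\}$, and that $\mathcal FT$ is supported in $\{\xi:|\xi|\in M\}$. Then $d$ is odd. If $T$ and $\mathcal FT$ are measures, then $d=3$ and $T$ is radial.
\end{corollary}

\begin{proof}
Let $Y$ be a homogeneous harmonic polynomial of degree $n$, and put $\mu_Y(f)=T(Yf(|\cdot|))$. The Bochner--Hecke identity reads
\[ \mathcal F\bigl(Yf(|\cdot|)\bigr)=(-i)^n\,Y\cdot(\Ha_{\alpha+n}f)(|\cdot|).\]
It shows that $\mu_Y$ is either zero or a Poisson formula on $(\Lambda,M)$ in dimension $d+2n$. In the case of measures its order is $(0,0)$. The functions $Yf(|\cdot|)$ span a dense subspace of $\mathcal S(\R^d)$, so both assertions follow from Theorem \ref{main}.
\end{proof}

Next we return to the problem of \cite{BC,CM1,CM2,KM}. Let $k>0$, and let
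\[ \Phi(z)=\sum_{n\ge1}A_n\lambda_n^{-z},\qquad \Psi(z)=\sum_{n\ge1}B_n\tilde\lambda_n^{-z}\]
be nonzero general Dirichlet series which converge absolutely in some half-plane. We say that they satisfy Hecke's functional equation of weight $k$ if
\[ (2\pi)^{-z}\Gamma(z)\Phi(z)=(2\pi)^{z-k}\Gamma(k-z)\Psi(k-z).\]
Here both sides are required to continue to a meromorphic function which has at most simple poles at $0$ and $k$, no other poles, and is bounded at infinity in vertical strips.

\begin{corollary}\label{hecke}
Suppose that $\Phi$ and $\Psi$ satisfy Hecke's functional equation of weight $k$, and that
\[ \frac{\lambda_{n+1}-\lambda_n}{\log\lambda_n}\to\infty,\qquad
\frac{\tilde\lambda_{n+1}-\tilde\lambda_n}{\log\tilde\lambda_n}\to\infty .\]
Then $k=1/2$ or $k=3/2$.
\end{corollary}

\begin{proof}
Put $\lambda_0=\tilde\lambda_0=0$. Mellin inversion \cite{He,Bo} gives, with suitable constants $A_0$ and $B_0$,
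\begin{equation}\label{modular}
\sum_{n\ge0}A_ne^{-2\pi\lambda_nt}=t^{-k}\sum_{n\ge0}B_ne^{-2\pi\tilde\lambda_n/t}\qquad(t>0).
\end{equation}
This is \eqref{poisson} for Gaussians, with $d=2k$ and nodes $(4\pi\lambda_n)^{1/2}$ and $(4\pi\tilde\lambda_n)^{1/2}$. The nodes satisfy \eqref{sym}, and the weights are polynomially bounded. The formula therefore extends to $\Se$, and Theorem \ref{main} applies.
\end{proof}

For example, the corollary covers $\lambda_n=\tilde\lambda_n=c\,\ell_n^{2/D}$ with $0<D<2$, where $(\ell_n)$ is any positive sequence with gaps bounded below. This corresponds to a Dirichlet series with frequencies $\ell_n$ and a single real gamma factor of degree $D$. For $\ell_n=n$ and arbitrary gamma factors, the degrees $1<D<2$ were excluded by Kaczorowski and Perelli \cite{KP}. Corollary \ref{hecke} needs no arithmetic structure of the frequencies, but it leaves the two weights $1/2$ and $3/2$.

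Finally, unary theta series are modular forms of weights $1/2$ and $3/2$ with very long gaps. For congruence subgroups, Vign\'eras \cite{Vi} showed that they account for all forms of half-integral weight supported on finitely many square classes. The restriction on the weight persists for arbitrary Fuchsian groups and real weights, and under a much weaker gap condition. A single transformation law suffices.

\begin{corollary}
Let $F(z)=\sum_nA_ne^{2\pi i\lambda_nz}$ be nonzero, where $0\le\lambda_1<\lambda_2<\dots\to\infty$ and the $A_n$ are polynomially bounded in $\lambda_n$. Suppose that
\[ F\Bigl(\frac{\gamma_1z+\gamma_2}{\gamma_3z+\gamma_4}\Bigr)=v\,(\gamma_3z+\gamma_4)^kF(z)\qquad(\operatorname{Im}z>0)\]
for one matrix in $SL_2(\R)$ with $\gamma_3>0$, a constant $v\ne0$ and a real $k>0$. If $k\ne1/2,\,3/2$, then
\[ \liminf_{n\to\infty}\frac{\lambda_{n+1}-\lambda_n}{\log\lambda_n}<\infty .\]
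\end{corollary}

\begin{proof}
The point $z=(-\gamma_4+it)/\gamma_3$ is mapped to $(\gamma_1+i/t)/\gamma_3$. So the transformation law becomes a relation \eqref{modular} with the exponents $\lambda_n/\gamma_3$ on both sides. If the lower limit were infinite, the proof of Corollary \ref{hecke} would give $k=1/2$ or $k=3/2$.
\end{proof}

\end{document}
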